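\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Irreducible desingularizations beyond cones]
{Irreducible desingularizations beyond cones:\\ uniqueness, classification and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
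Deng, Li, Liu and Zhou proved that the blow-down of a negative line bundle has only one resolution whose exceptional set is an irreducible hypersurface. We remove the cone structure from this theorem, and we remove all restrictions on the dimension and the singularities of the competing exceptional set. Let $X\to Z$ be a resolution with irreducible exceptional divisor $E$, such that $-E$ is relatively ample and each fibre contains only finitely many singular points of $E$. We prove that every other resolution with irreducible exceptional set has smooth exceptional set, and that $X$ is its blow-up along this set. This classifies all such resolutions and answers a question of Deng, Li, Liu and Zhou. In every dimension at least three, uniqueness can fail when either hypothesis fails along a single rational curve. The main theorem also holds for algebraic varieties in any characteristic.
\end{abstract}

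\maketitle

\section{Introduction}

Let $Z$ be a reduced irreducible complex space of dimension $n\ge2$, and let $B\subsetneq Z$ be a non-empty closed analytic subset. An \emph{irreducible desingularization} $f:(Y,S)\to(Z,B)$ is a proper surjective holomorphic map from a connected complex manifold $Y$ such that $S=f^{-1}(B)$ is irreducible and $Y\setminus S\to Z\setminus B$ is biholomorphic. It is \emph{divisorial} if $S$ is a hypersurface. Analytic subsets carry their reduced structure, and isomorphisms of desingularizations are taken over $Z$. We assume neither that $f$ is projective nor that $Y$ is K\"ahler.

\subsection*{Previous results}
The problem of classifying irreducible desingularizations was posed by Deng, Li, Liu and Zhou \cite{DLLZ}. They proved the following.
\begin{enumerate}
\item If $(Z,z_0)$ is the Grauert blow-down of a negative line bundle $L$ over a compact manifold, then $L$ is its only divisorial irreducible desingularization \cite[Theorem 1.4]{DLLZ}. This is their main theorem.
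\item For the same $(Z,z_0)$, every irreducible desingularization $(Y,S)$ \emph{with $S$ smooth} is a negative vector bundle over $S$ \cite[Theorem 1.5]{DLLZ}.
\item If $Z$ and $B$ are smooth, the blow-up of $B$ is the only divisorial irreducible desingularization \cite[Theorem 1.8]{DLLZ}. See also \cite{ESB} for the algebraic setting.
\end{enumerate}
They ask whether (2) holds without the smoothness of $S$, which other singularities have the uniqueness property, and whether there are algebraic counterparts. Their related papers \cite{DLLZ2,DLLZ3} concern multiplicities and quadratic transforms. To my knowledge, (1)--(3) are the best results on these questions so far.

One more statement follows from classical work. By Nash's argument with arcs \cite{Nash,IK}, all irreducible desingularizations of an algebraic singularity define the same divisorial valuation. Hence, as in \cite{MM}, two divisorial ones are isomorphic if \emph{both} exceptional divisors are relatively anti-ample. The difficulty is to assume nothing about the second desingularization. Theorem \ref{D}(b) below shows that ampleness on one side is not enough by itself.

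\subsection*{New results}
Throughout, $\pi:(X,E)\to(Z,B)$ is a divisorial irreducible desingularization and $f:(Y,S)\to(Z,B)$ is an arbitrary irreducible desingularization. We put
\[
c=\codim_Y S,\qquad \varphi=f^{-1}\circ\pi:X\setminus E\longrightarrow Y\setminus S.
\]
Consider the following two conditions, which concern $X$ only.
\begin{itemize}
\item[(H1)] $\OO_X(-E)$ is $\pi$-ample.
\item[(H2)] Each fibre of $\pi$ contains only finitely many points of $\Sing E$.
\end{itemize}
When $B$ is a point, they say that $E$ has ample conormal bundle and at most isolated singularities.

\begin{mainthm}\label{A}
Assume {\rm(H1)} and {\rm(H2)}. Then $\varphi$ extends to a holomorphic map $X\to Y$. If $c=1$, this map is an isomorphism. If $c\ge2$, then $S$ and $E$ are smooth and $\varphi$ is the blow-up of $Y$ along $S$.
\end{mainthm}

Statements (1) and (3) are special cases. In Theorem \ref{A}, a neighbourhood of $E$ need not be isomorphic to a neighbourhood of the zero section of a line bundle, $E$ may be singular, and $B$ may have any dimension.

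For example, consider a hypersurface germ $\{P_d+P_{d+1}+\cdots=0\}\subset(\C^{n+1},0)$, with $P_j$ homogeneous of degree $j$ and $P_d$ irreducible. Suppose that $\{P_d=0\}\subset\PP^n$ has finitely many singular points, none of them on $\{P_{d+1}=0\}$. Then the blow-up of the origin is smooth and satisfies (H1) and (H2), whatever the higher terms are.

\begin{maincor}[Classification]\label{B}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(a)] If $E$ is singular, then $X$ is the only irreducible desingularization of $(Z,B)$.
\item[(b)] If $E$ is smooth, the other irreducible desingularizations correspond bijectively to the $\PP^r$-bundle structures on $E$, $r\ge1$, whose fibres are contracted by $\pi$ and on whose fibres $\OO_X(-E)$ restricts to $\OO(1)$. Two structures with the same fibres are identified.
\item[(c)] If $B$ is a point, there are at most $n$ irreducible desingularizations. This bound is attained for every $n$.
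\item[(d)] Every irreducible desingularization $(Y,S)$ of the Grauert blow-down of a negative vector bundle over a compact manifold has $S$ smooth, and is the total space of a negative vector bundle over $S$.
\end{enumerate}
\end{maincor}

Part (d) answers the question following \cite[Theorem 1.5]{DLLZ}.

The main step is a pointwise extension theorem with no global hypothesis. Call $y\in E$ \emph{good} if $E$ is smooth at $y$ and $-E$ is relatively ample at $y$ in the following sense. For every coherent sheaf $\mathcal F$ on $X$ and all sufficiently divisible $k\ge1$, the stalk $\mathcal F(-kE)_y$ is generated by sections over $\pi^{-1}(V)$, for some neighbourhood $V$ of $\pi(y)$. Let $\Sigma\subset E$ be the set of points that are not good. Under (H1) we have $\Sigma=\Sing E$, by the relative form of Serre's theorem \cite[Chapter IV]{BS}.

\begin{mainthm}\label{C}
Without assuming {\rm(H1)} or {\rm(H2)}:
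\begin{enumerate}
\item[(a)] $\varphi$ extends holomorphically to a neighbourhood of every good point.
\item[(b)] If $\Sigma$ contains no rational curve contracted by $\pi$, then $X$ is the only divisorial irreducible desingularization of $(Z,B)$.
\end{enumerate}
\end{mainthm}

One rational curve is enough to destroy uniqueness. Thus ``ample'' in (H1) cannot be weakened to ``nef and big'', and (H2) cannot be weakened to allow a curve.

\begin{mainthm}\label{D}
For every $n\ge3$ there are normal isolated singularities of dimension $n$ with two non-isomorphic divisorial irreducible desingularizations $(X,E)$ and $(Y,S)$, of each of the following types.
\begin{enumerate}
\item[(a)] $E$ is smooth. Its conormal bundle is globally generated and big, and has positive degree on all irreducible curves except one $\PP^1$.
\item[(b)] The conormal bundle of $E$ is ample, and $\Sing E\cong\PP^1$.
\end{enumerate}
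\end{mainthm}

\begin{mainthm}\label{E}
Theorems \ref{A} and \ref{C}{\rm(a)} hold for algebraic varieties and morphisms over an algebraically closed field of any characteristic.
\end{mainthm}

These results settle the classification and uniqueness questions of \cite[Problem 1.1]{DLLZ} under (H1) and (H2). We do not claim a classification for arbitrary singularities.

The comparison of vanishing orders along arcs transversal to $E$ goes back to Nash, and is also used in \cite{DLLZ}. The additional idea here is to apply it to vector fields. Ampleness provides many vector fields near a fibre of $\pi$. Transported to $Y$, they bound all derivatives of $\varphi$ in the directions of $E$ along one transversal arc. A Hartogs series then extends $\varphi$.

\section{Preliminaries}

Let $p:W\to M$ be a proper modification of a connected manifold, with $W$ normal. Let $\Ex(p)$ be the analytic set of points that are not isolated in their fibre. We use two classical facts.
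\begin{itemize}
\item[(Z)] \emph{Zariski's main theorem.} The fibres of $p$ are connected, $p(\Ex(p))$ has codimension at least $2$, and $p$ is biholomorphic over its complement.
\item[(P)] \emph{Purity} (van der Waerden; cf.\ \cite{GR}). If $p$ maps no hypersurface to a set of codimension at least $2$, then $p$ is biholomorphic.
\end{itemize}
Here is a proof of (P). The set $\Ex(p)$ has codimension at least $2$, so local coordinate vector fields on $M$ lift to $W$ by normality. Composing their flows gives a local section of $p$ through any point of $W$. Two local sections agree on a dense open set, so each fibre is a point. Now apply (Z).

The closure $\Gamma$ of the graph of $\varphi$ is an irreducible component of $X\times_ZY$. Its projections to $X$ and $Y$ are proper modifications. So $\varphi$ and $\varphi^{-1}$ are meromorphic. We denote transport from $X$ to $Y$ by a prime, as follows. Let $V\subset Z$ be open.
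\begin{itemize}
\item If $g\in\OO(\pi^{-1}V)$, then $g\circ\varphi^{-1}$ is locally bounded on $f^{-1}V$, because $\pi$ is proper. It extends to a function $g'\in\OO(f^{-1}V)$.
\item A vector field $\xi$ on $\pi^{-1}V$ gives a vector field $\xi'$ on $f^{-1}V\setminus S$.
\item If $\gamma:(\C,0)\to X$ is an arc with $\gamma^{-1}(E)=\{0\}$, then $\varphi\circ\gamma$ is a meromorphic map on a smooth curve. It extends to a holomorphic arc $\gamma'$, and $\gamma'(0)\in S$.
\end{itemize}

Let $\widetilde Y\subset\Bl_SY$ be the preimage of $Y\setminus\Sing S$, and let $F\subset\widetilde Y$ be the preimage of $S_{\rm reg}$. Then $\widetilde Y$ is a manifold. Since $S$ is irreducible, $F$ is a connected smooth hypersurface. If $c=1$, then $\widetilde Y=Y\setminus\Sing S$ and $F=S_{\rm reg}$.

For $m\ge0$, let $\J_m\subset\OO_Y$ be the sheaf of functions having multiplicity at least $m$ at \emph{every} point of $S$. Clearly $\J_l\J_m\subset\J_{l+m}$. For an arc $\gamma$ as above,
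\begin{equation}\label{arc}
\ord_0(a\circ\gamma')\ge m\qquad\text{for all }a\in(\J_m)_{\gamma'(0)}.
\end{equation}
Membership in $\J_m$ can be tested generically:
\begin{itemize}
\item[(M)] A function $a\in\OO(U)$ lies in $\J_m(U)$ if and only if its pull-back to $\widetilde Y$ vanishes to order at least $m$ along a dense open subset of the part of $F$ over $U$.
\end{itemize}
Indeed, the latter condition says that all partial derivatives of $a$ of order less than $m$ vanish on a dense subset of $S\cap U$. By continuity they then vanish on $S\cap U$.

\begin{lem}\label{generic}
Suppose that $E$ has a good point. Then there are proper analytic subsets $E_0\subset E$ and $F_0\subset F$ such that $\varphi$ extends to a biholomorphism $X\setminus E_0\to\widetilde Y\setminus F_0$ taking $E\setminus E_0$ onto $F\setminus F_0$.
\end{lem}

\begin{proof}
Let $W$ be the normalization of the closure of $X\setminus E$ in $X\times_Z\Bl_SY$. Let $p:W\to X$ and $q:W\to\Bl_SY$ be the projections. By (Z), $q$ is an isomorphism over general points of $F$. Let $F_W\subset W$ be the irreducible hypersurface corresponding to $F$, and put $C=p(F_W)\subset E$.

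Suppose that $C\ne E$. For suitable $k$ and $V$, the sheaf $\I_C(-kE)=\I_C\I_E^k$ is generated near the good point by sections over $\pi^{-1}V$. So there are a point $y_1\in E_{\rm reg}\setminus C$ and a section $g\in H^0(\pi^{-1}V,\I_C\I_E^k)$ that generates $\I_E^k$ at $y_1$.

The function $g\circ p$ vanishes to order at least $k+1$ along $F_W$. By (M), $g'\in\J_{k+1}(f^{-1}V)$. Take an arc $\gamma$ transversal to $E$ at $y_1$. Then \eqref{arc} gives
\[
k=\ord_0(g\circ\gamma)=\ord_0(g'\circ\gamma')\ge k+1,
\]
a contradiction. Hence $p(F_W)=E$.

Let $W_0$ be the union of $\Ex(p)$, $\Ex(q)$ and the preimage of $\Sing S$. This analytic set lies over $B$ and does not contain $F_W$. By (Z), $p$ and $q$ identify $W\setminus W_0$ with $X\setminus p(W_0)$ and with $\widetilde Y\setminus q(W_0)$. Take $E_0=p(W_0)$ and $F_0=F\cap q(W_0)$.
\end{proof}

Let $\T$ be the coherent sheaf of vector fields $\xi$ on $X$ with $\xi(\I_E)\subset\I_E$. We regard $\T(-kE)=\I_E^k\T$ as a sheaf of vector fields. Its sections map $\I_E^m$ into $\I_E^{m+k}$ for all $m\ge0$.

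\begin{lem}\label{fields}
Suppose that $E$ has a good point. Let $V\subset Z$ and $U\subset f^{-1}V$ be open.
\begin{enumerate}
\item[(a)] If $g\in H^0(\pi^{-1}V,\I_E^k)$, then $g'\in\J_k(U)$.
\item[(b)] If $\xi\in H^0(\pi^{-1}V,\T(-kE))$ and $a\in\J_m(U)$, then $\xi'a$ extends to an element of $\J_{m+k}(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{generic} and (M).

For (b), identify $\widetilde Y\setminus F_0$ with $X\setminus E_0$ and work over $U$. The pull-back of $a$ is a section of $\I_E^m$. So the pull-back of $\xi'a$ extends across $F\setminus F_0$ and vanishes there to order at least $m+k$.

If $c\ge2$, then $\xi'a$ extends across $S$ by Riemann's second extension theorem. If $c=1$, it is already holomorphic off $F_0\cup\Sing S$. The same theorem extends it first across $F_0$ and then across $\Sing S$. In both cases (M) gives $\xi'a\in\J_{m+k}(U)$.
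\end{proof}

\section{The extension theorem}

\begin{proof}[Proof of Theorem \ref{C}{\rm(a)}]
Let $y$ be a good point. Choose coordinates $(t,u)=(t,u_1,\dots,u_{n-1})$ centred at $y$ with $E=\{t=0\}$. Near $y$, the sheaf $\T$ is free with basis $t\partial_t,\partial_{u_1},\dots,\partial_{u_{n-1}}$.

\smallskip\noindent\emph{Step 1: set-up.}
Apply the definition of a good point to $\OO_X$ and to $\T$, with the same $k$. We obtain a neighbourhood $V$ of $\pi(y)$ and sections
\[
g\in H^0(\pi^{-1}V,\I_E^k),\qquad \xi_1,\dots,\xi_n\in H^0(\pi^{-1}V,\T(-kE)),
\]
which are bases of these two sheaves on a polydisc $P\subset\pi^{-1}V$ centred at $y$. On $P$, the function $g$ is a unit times $t^k$, and
\begin{equation}\label{basis}
\partial_{u_j}=\sum_{i=1}^n b_{ij}\,\frac{\xi_i}{g}\qquad\text{with }b_{ij}\in\OO(P).
\end{equation}

Let $\gamma(t)=(t,0)$ and $x=\gamma'(0)\in S$. Let $U\subset f^{-1}V$ be a coordinate neighbourhood of $x$. Choose $r>0$ so that $\gamma(t)\in P$ and $\gamma'(t)\in U$ for $|t|\le r$. The open set
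\[
\Omega=(P\setminus E)\cap\varphi^{-1}(U)
\]
contains $(t,0)$ for $0<|t|\le r$.

\smallskip\noindent\emph{Step 2: bounds along the arc.}
Let $R\subset\OO(\Omega)$ be the $\OO(P)$-module generated by the functions
\[
\frac{a\circ\varphi}{g^m},\qquad m\ge0,\quad a\in\J_{mk}(U).
\]
Since $\ord_0(g^m\circ\gamma)=mk$, inequality \eqref{arc} shows that $H(t,0)$ extends holomorphically across $t=0$ for every $H\in R$.

We claim that $R$ is stable under each $\partial_{u_j}$. We have
\[
\frac{\xi_i}{g}\left(\frac{a\circ\varphi}{g^m}\right)
=\frac{\bigl(g'\,\xi_i'a-m\,a\,\xi_i'g'\bigr)\circ\varphi}{g^{m+2}}.
\]
By Lemma \ref{fields}, $g'\in\J_k$, $\xi_i'a\in\J_{(m+1)k}$ and $\xi_i'g'\in\J_{2k}$. So the expression in parentheses on the right lies in $\J_{(m+2)k}(U)$, and the right side lies in $R$. The claim follows from \eqref{basis} and the Leibniz rule.

Now let $h\in\OO(U)$ and $H=h\circ\varphi$. Then $H\in R$, by taking $m=0$. Hence for every multi-index $\alpha$ the function
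\[
H_\alpha(t)=\frac1{\alpha!}\,\partial_u^\alpha H(t,0)
\]
is holomorphic on a neighbourhood of the whole disc $|t|\le r$.

\smallskip\noindent\emph{Step 3: the Hartogs series.}
For some $\varepsilon>0$, the compact set $\{|t|=r,\ \max_j|u_j|\le\varepsilon\}$ lies in $\Omega$. Let $K$ be the maximum of $|H|$ on it. Cauchy's inequalities give $|H_\alpha(t)|\le K\varepsilon^{-|\alpha|}$ for $|t|=r$. By the maximum principle, the same bound holds for $|t|\le r$. Therefore
\[
\sum_\alpha H_\alpha(t)\,u^\alpha
\]
defines a holomorphic function on $\{|t|<r,\ \max_j|u_j|<\varepsilon\}$. It equals $H$ near each point $(t,0)$ with $0<|t|<r$, and its value at $y$ is $h(x)$.

Apply this to the $n$ coordinate functions of $U$. On a smaller polydisc $P_1$ centred at $y$, we obtain a holomorphic map $P_1\to U$ that agrees with $\varphi$ on a non-empty open subset of $P_1\setminus E$. Since $P_1\setminus E$ is connected, the two maps agree on all of it.
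\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(b)}]
Let $c=1$, and suppose that $Y$ is not isomorphic to $X$. If $\psi=\varphi^{-1}$ were holomorphic on $Y$, it would be a proper modification with $\psi(S)=E$. It would then be an isomorphism by (P). So $\psi$ is not holomorphic at some point $x\in S$. By (Z), the set
\[
\Gamma_x=\{y\in X:(y,x)\in\Gamma\}\subset\pi^{-1}(f(x))
\]
is not a point.

By Hironaka's elimination of indeterminacies (see \cite{Hir}), $\psi$ becomes holomorphic over a neighbourhood of $x$ after finitely many blow-ups with smooth centres. The fibre over $x$ of such a sequence is connected by chains of rational curves, and it maps onto $\Gamma_x$. So $\Gamma_x$ contains a rational curve.

It remains to show that $\Gamma_x\subset\Sigma$. Suppose that $y\in\Gamma_x$ is good. By (a), $\varphi$ is holomorphic near $y$, and $\varphi(y)=x$. By Lemma \ref{generic}, the Jacobian of $\varphi$ has no zero outside $E_0$. As $E_0$ has codimension at least $2$ in $X$, the Jacobian does not vanish at $y$. Then $\psi$ is holomorphic at $x$, a contradiction.
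\end{proof}

\section{Proof of Theorem \ref{A} and of the classification}

\begin{prop}\label{morphism}
Under {\rm(H1)} and {\rm(H2)}, $\varphi$ is holomorphic on $X$. If $c=1$, it is an isomorphism.
\end{prop}

\begin{proof}
Let $W$ be the normalization of $\Gamma$, with projections $p:W\to X$ and $q:W\to Y$. By Theorem \ref{C}(a), $p$ is an isomorphism over $X\setminus\Sing E$.

Suppose that $p$ is not an isomorphism. By (P), there is an irreducible hypersurface $\Delta\subset W$ with $p(\Delta)\subset\Sing E$. If $w\in\Delta$ and $q(w)=x$, then $p(w)$ lies in the finite set $\Sing E\cap\pi^{-1}(f(x))$. Since $(p,q)$ is finite, $q|_\Delta$ has finite fibres. Thus $q(\Delta)\subset S$ has dimension $n-1$, which forces $c=1$ and $q(\Delta)=S$. But then Lemma \ref{generic} gives $p(\Delta)\supset E\setminus E_0$, a contradiction.

So $\varphi:X\to Y$ is a proper modification with $\varphi(E)=S$. If $c=1$, it contracts no hypersurface, and it is an isomorphism by (P).
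\end{proof}

The fibres of $\varphi$ lie in fibres of $\pi$. So the next proposition, which needs no ampleness, completes the proof of Theorem \ref{A}.

\begin{prop}\label{blowup}
Let $Y$ be an $n$-dimensional manifold and $S\subset Y$ an irreducible analytic subset of codimension $c\ge2$. Let $\varphi:(X,E)\to(Y,S)$ be a divisorial irreducible desingularization, each fibre of which contains only finitely many points of $\Sing E$. Then $S$ is smooth and $\varphi$ is the blow-up along $S$.
\end{prop}

\begin{proof}
\emph{Step 1: the map over $S_{\rm reg}$.}
The blow-up $(\widetilde Y,F)$ is a desingularization of the pair $(Y\setminus\Sing S,\,S_{\rm reg})$ satisfying (H1) and (H2). The restriction of $\varphi$ is another divisorial irreducible desingularization of this pair. By Proposition \ref{morphism}, the two are isomorphic. So it suffices to prove that $S$ is smooth. We also obtain two facts:
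\begin{itemize}
\item the Jacobian determinant of $\varphi$ has divisor $(c-1)E$, because $E$ is irreducible;
\item $\Sing E\subset\varphi^{-1}(\Sing S)$.
\end{itemize}

\smallskip\noindent\emph{Step 2: $S$ is locally irreducible.}
The map $\Sing E\to\Sing S$ has finite fibres. Hence $\Sing E$ is empty or has dimension at most $n-c-1\le n-3$. By Serre's criterion, the hypersurface $E$ is normal. Therefore the proper surjection $E\to S$ lifts to a surjection $E\to S^\nu$ onto the normalization of $S$. The fibres of $\varphi$ are connected by (Z). So the finite fibres of $S^\nu\to S$ are single points, which means that $S$ is locally irreducible.

\smallskip\noindent\emph{Step 3: $S$ is smooth.}
Let $x\in S$. The fibre of $E\to S$ over $x$ has dimension at least $c-1\ge1$. So it contains a smooth point $y$ of $E$. By Step 1, $\det d\varphi$ has multiplicity exactly $c-1$ at $y$.

The determinant of a holomorphic matrix of corank $s$ at $y$ lies in $\mathfrak m_y^s$. Hence $\dim\ker d\varphi_y\le c-1$. So $T_yE$ contains a subspace of dimension $n-c$ on which $d\varphi_y$ is injective. Choose a smooth germ $(T,y)\subset(E,y)$ with this tangent space. Then $\varphi$ embeds $T$ as a smooth germ of dimension $n-c$ in $(S,x)$. The germ $(S,x)$ is irreducible of the same dimension. So it equals $\varphi(T)$ and is smooth.
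\end{proof}

For the corollary we use two published theorems.
\begin{itemize}
\item \emph{Fujiki--Nakano} \cite{Nak,FN}. Let $E$ be a closed smooth hypersurface in a complex manifold $X$. Suppose that $E\to S$ is a $\PP^r$-bundle over a manifold, $r\geq 1$, and that $\OO_X(E)$ restricts to $\OO(-1)$ on the fibres. Then $E\to S$ extends to a map $X\to Y$ which is the blow-up of a manifold $Y$ along a submanifold $S$, with exceptional divisor $E$.
\item \emph{Wi\'sniewski} \cite[Theorem 2.2]{Wis}. If contractions of distinct extremal rays of a projective manifold of dimension $d$ have images of dimensions $m_i$, then $\sum_i(d-m_i)\le d$. This is used only for part (c).
\end{itemize}

\begin{proof}[Proof of Corollary \ref{B}]
Part (a) is immediate from Theorem \ref{A}.

(b) By Theorem \ref{A}, an irreducible desingularization $Y\not\cong X$ yields a $\PP^{c-1}$-bundle $E\to S$ of the stated kind. Its fibres determine $Y$ over $Z$: as a topological space $Y$ is the quotient of $X$ by these fibres, and $\OO_Y=\varphi_*\OO_X$.

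Conversely, given such a bundle, the Fujiki--Nakano theorem provides a blow-down $X\to Y$. The map $\pi$ is constant on its fibres. So $\pi$ descends to a proper holomorphic map $Y\to Z$, which is an irreducible desingularization.

(c) By (a) we may assume that $E$ is smooth. It is projective, since $H=\OO_X(-E)|_E$ is ample. For a bundle $p:E\to S$ as in (b), the vector bundle $p_*H$ is ample, so $S$ is projective. Thus $p$ is the contraction of the $K_E$-negative extremal ray spanned by a line in a fibre. Distinct bundle structures give distinct rays. By Wi\'sniewski's theorem, their fibre dimensions add up to at most $n-1$. So there are at most $n-1$ of them.

Equality holds when $X$ is the total space of $\OO(-1,\dots,-1)$ over $(\PP^1)^{n-1}$, using the $n-1$ projections to $(\PP^1)^{n-2}$.

(d) After blowing up the zero section, we may take $X$ to be a negative line bundle $L$ over a compact manifold $E$. If $c=1$, then $Y\cong L$. Otherwise $S$ is smooth, and $p:E\to S$ is a projective bundle on whose fibres $L^{-1}$ restricts to $\OO(1)$.

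Put $N=(p_*L^{-1})^*$. Then $E$ is the bundle of lines in $N$, and $L$ is the tautological line bundle. So $N$ is negative, and $L$ is the blow-up of $N$ along its zero section. The maps $L\to N$ and $L\to Y$ have the same fibres. As in (b), $Y\cong N$ over $Z$.
\end{proof}

\section{Counterexamples}

We use Grauert's criterion \cite[\S3]{Gra}: a compact connected effective Cartier divisor with ample conormal bundle in a normal complex space can be contracted to a normal point.

\begin{proof}[Proof of Theorem \ref{D}]
We place a standard flip (the Atiyah flop when $n=3$) inside an exceptional divisor.

\smallskip\noindent\emph{Step 1: the flip.}
Take variables $x=(x_0,x_1)$, $y=(y_1,\dots,y_{n-1})$ and $w$. Let $(\C^*)^2$ act by
\[
(\lambda,\mu)\cdot(x,y,w)=(\lambda x,\ \lambda^{-1}\mu y,\ \mu w).
\]
Thus $x$, $y$, $w$ have bidegrees $(1,0)$, $(-1,1)$, $(0,1)$. Put
\[
M=\{x\ne0,\ (y,w)\ne0\}/(\C^*)^2,\qquad
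M^+=\{y\ne0,\ (x,w)\ne0\}/(\C^*)^2.
\]
These are projective manifolds of dimension $n$. They are projective bundles over $\PP^1$ and $\PP^{n-2}$ respectively.

The monomials $w$ and $x_iy_j$, of bidegree $(0,1)$, map both manifolds onto the projective cone $\overline M$ over the Segre variety $\PP^1\times\PP^{n-2}$. Both maps are isomorphisms away from the vertex. The fibres over the vertex are
\[
C=\{y=0\}\cong\PP^1\subset M,\qquad C^+=\{x=0\}\cong\PP^{n-2}\subset M^+.
\]
The bundle $\OO(1,1)$ is ample on $M$, since $M\to\PP^1\times\overline M$ is finite.

The map $M\dashrightarrow M^+$ does not extend continuously to any point of $C$. Indeed, as $\varepsilon\to0$, the point $[x,\varepsilon y,1]=[\varepsilon x,y,1]$ tends to $[x]\in C$ in $M$ and to $[y]\in C^+$ in $M^+$. Here $[y]\in\PP^{n-2}$ is arbitrary, and $n\ge3$.

\smallskip\noindent\emph{Step 2: the divisor.}
Let $D=\{s=0\}\subset M$, where
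\[
s=x_0y_1+x_1y_2\quad\text{in case (a)},\qquad
s=\sum_{j=1}^{n-1}(x_0+jx_1)\,y_j^2\quad\text{in case (b)}.
\]
The bidegrees are $(0,1)$ and $(-1,2)$. In both cases $C\subset D$.

In case (a), $D$ is a $\PP^{n-2}$-bundle over $\PP^1$. So it is smooth and irreducible.

In case (b), $s$ vanishes to order $2$ along $C$. Conversely, at a critical point of $s$ we have $(x_0+jx_1)y_j=0$ for all $j$, and $\sum y_j^2=0$. Since $x\neq0$, at most one of the factors $x_0+jx_1$ vanishes. So at most one $y_j$ is non-zero, and then $y=0$. Hence $D$ is reduced and $\Sing D=C$. Moreover, $D\setminus C$ is a line bundle over a divisor of type $(1,2)$ in $\PP^1\times\PP^{n-2}$. That divisor is ample, hence connected. So $D$ is irreducible.

\smallskip\noindent\emph{Step 3: making $D$ exceptional.}
Let $G\subset M$ be the pull-back of a general hypersurface section of $\overline M$, of degree $2$ in case (a) and of degree $3$ in case (b). Then $G\cap C=\emptyset$. By Bertini's theorem, $A=D\cap G$ is a smooth transversal intersection.

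Let $X$, $\overline X$ and $Y$ be the blow-ups of $M$, $\overline M$ and $M^+$ along $A$. Near the vertex, the diagram $X\to\overline X\leftarrow Y$ coincides with $M\to\overline M\leftarrow M^+$. Let $E\subset X$ be the strict transform of $D$, and let $\overline E$ be its image in $\overline X$. Then $E\cong D$, and
\[
\OO_X(-E)|_E\cong\OO_M(G-D)|_D=
\begin{cases}\OO(0,1)|_D&\text{in case (a)},\\ \OO(1,1)|_D&\text{in case (b)}.\end{cases}
\]
So $E$ has the properties stated in the theorem.

In case (a), $D$ is the pull-back of a hyperplane section of $\overline M$. Hence $\overline E$ is a Cartier divisor on $\overline X$ with ample conormal bundle $\OO(1)$, and Grauert's criterion contracts it. In case (b), the criterion contracts $E\subset X$. This contraction is constant on $C$, so it factors through the normal space $\overline X$. In both cases we obtain a map $\overline X\to Z$ that contracts exactly $\overline E$ to a normal point $z_0$.

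\smallskip\noindent\emph{Step 4: the two desingularizations.}
The fibre of $X\to Z$ over $z_0$ is $E$. The fibre of $Y\to Z$ over $z_0$ is $S\cup C^+$, where $S$ is the closure of $E\setminus C$ in $Y$.

The polynomial $s$ vanishes when $x=0$. So $C^+$ lies in the hypersurface $\{s=0\}\subset M^+$. It has codimension $2$ in $M^+$, so it is not a component of that hypersurface. Hence $C^+\subset S$.

Thus $(X,E)$ and $(Y,S)$ are both divisorial irreducible desingularizations of $(Z,z_0)$. By Step 1, $\varphi$ does not extend across $C$, so they are not isomorphic.
\end{proof}

\begin{rem}
After \cite[Theorem 1.8]{DLLZ} it is asked whether statement (3) of the introduction remains true for a singular irreducible centre $B$ in a manifold. Proposition \ref{blowup} gives a positive answer under (H2), when $\codim B\ge2$. In general the answer is negative, by Hironaka's classical construction \cite[Appendix B, Example 3.4.2]{Har}.

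Let $B\subset\C^3$ be an irreducible plane cubic with one node. Near the node, blow up one branch and then the strict transform of the other. Elsewhere, blow up $B$. These pieces glue to a manifold. The preimage of $B$ has pure codimension one, is a $\PP^1$-bundle over $B_{\rm reg}$, and has a one-dimensional fibre over the node. So it is irreducible. This manifold is not $\Bl_B\C^3$, because the blow-up of the ideal $(z,uv)$ has the singular chart $uv=zw$.
\end{rem}

\section{The algebraic case}

\begin{proof}[Proof of Theorem \ref{E}]
Varieties are integral separated schemes of finite type over the given field, and points are closed points. Neighbourhoods are Zariski neighbourhoods, and arcs are germs of smooth algebraic curves.

\smallskip\noindent\emph{Preliminaries.}
Facts (Z) and (P) are Zariski's main theorem and van der Waerden's purity theorem. They hold in every characteristic. Arcs lift by the valuative criterion of properness. Functions are transported by the equality $\pi_*\OO_X=f_*\OO_Y$, both sides being the normalization of $\OO_Z$. Fact (M) is the Zariski--Nagata theorem, and the proof given above works with Hasse derivatives.

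So the proof of Lemma \ref{generic} applies unchanged. If there is a good point, it shows that $\ord_E=\ord_F$ on the common function field.

\smallskip\noindent\emph{Extension across a good point $y$.}
Let $\gamma$ be an arc transversal to $E$ at $y$, and put $x=\gamma'(0)\in S$. It suffices to prove that $\OO_{Y,x}\subset\OO_{X,y}$.

Let $0\ne h\in\OO_{Y,x}$, and let $D$ be the polar divisor of $h$ on $X$. Since $\ord_Eh=\ord_Fh\ge0$, the divisor $E$ is not a component of $D$. The strict transform $D_Y$ of $D$ on $Y$ consists of poles of $h$. So $x\notin D_Y$. In particular, $\gamma$ is not contained in $D$.

Since $y$ is good, for some $k$ and $V$ there is a rational function
\[
g\in H^0\bigl(\pi^{-1}V,\OO_X(D-kE)\bigr)
\]
that generates this sheaf at $y$. Thus $g$ is a unit at $y$ times $t^k/d$, where $t$ and $d$ are local equations of $E$ and $D$. We have $\ord_Fg=\ord_E g=k$, and on $f^{-1}V$ the function $g$ has poles only along $D_Y$. So $g$ is regular at $x$, and $g\in\mathfrak m_x^k$ by (M). Therefore
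\[
k\le\ord_0(g\circ\gamma')=\ord_0(g\circ\gamma)=k-\ord_0(d\circ\gamma).
\]
Hence $d$ is a unit at $y$, and $h\in\OO_{X,y}$. This proves the algebraic form of Theorem \ref{C}(a).

\smallskip\noindent\emph{Conclusion.}
The proofs of Propositions \ref{morphism} and \ref{blowup} use no generic smoothness of morphisms. They apply as written, except that the end of Step 3 of Proposition \ref{blowup} is read in complete local rings.

By Step 2 of that proof, $S$ is unibranch at $x$. Since $\OO_{S,x}$ is excellent, $\widehat\OO_{S,x}$ is a domain of dimension $n-c$. As $d\varphi_y$ is injective on $T_yT$, the map $\widehat\OO_{S,x}\to\widehat\OO_{T,y}$ is surjective. Its target is regular of dimension $n-c$, so it is an isomorphism. Thus $S$ is smooth, and Theorem \ref{A} follows.
\end{proof}

\end{document}
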